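\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\xbar}{\underline{x}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\card}{card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A logarithmic bound for the spectrum]{A logarithmic bound for the spectrum of an indecomposable polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
How many fibres of an indecomposable polynomial of degree $d$ are reducible? Stein's bound $d-1$ can be attained, but we show that in characteristic $0$ this requires high multiplicity at infinity. If that multiplicity is $m$, there are $O(m^5\log d+m^{24})$ reducible fibres, each defined over an extension of degree $O(m^{24})$ of the field of coefficients. In particular a polynomial with squarefree leading form has $O(\log d)$ reducible fibres. This fails in positive characteristic.
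\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field and $F\in k[\xbar]$ a polynomial of degree $d\ge 2$ in $n\ge 2$ variables. One calls $F$ \emph{indecomposable} when no identity $F=u(H)$ holds with $H\in k[\xbar]$ and $u\in k[t]$ of degree at least $2$. The \emph{spectrum} $\spec(F)$ consists of the $\lambda^\ast\in k$, called \emph{spectral values}, for which $F-\lambda^\ast$ is reducible. The following facts are classical.
\medskip

\noindent
(1) {\it For an indeterminate $\lambda$, the polynomial $F-\lambda$ is irreducible over $\overline{k(\lambda)}$ exactly when $F$ is indecomposable.}
\medskip

\noindent
(2) {\it In that case $\sum_{\lambda^\ast}(n(\lambda^\ast)-1)\le d-1$, where $n(\lambda^\ast)$ counts the distinct irreducible factors of $F-\lambda^\ast$. Hence $\card(\spec(F))\le d-1$.}
\medskip

\noindent
(3) {\it If $g\in k[x]$ is squarefree of degree $d-1$, then $x+yg(x)$ has $d-1$ spectral values, namely the roots of $g$.}
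\medskip

For (1) see \cite{Sc}, and for (3) see \cite{AHS}. Fact (2) is Stein's inequality \cite{St}, extended to all characteristics and any number of variables by Lorenzini \cite{Lo} and Najib \cite{Na}. In two variables, $d$ can be replaced by the number of horizontal components at infinity of the pencil (Kaliman \cite{Ka}), or of places at infinity of the generic fibre \cite{AHS}. For arbitrary pencils there is the bound $d^2-1$ \cite{Ru} \cite{Lo} \cite{Vi}, refined through the Newton polygon in \cite{BC}. When the leading form of $F$ is squarefree, Kaliman's bound is still $d-1$, and we know of no earlier bound of smaller order. Bounds free of $d$ are available for members of a special shape: unions of lines \cite{Yu} or of curves of bounded degree \cite{CL} \cite{Su}. Our starting point is the paper \cite{BDN} of Bodin, D\`ebes and Najib, who show that the spectrum is rational over a perfect field of coefficients, commutes generically with specialization, and is empty for a generic polynomial of degree $d>2$.

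We show that the size of the spectrum depends much less on the degree than (3) suggests.

In \S\ref{sec:main} we state the main result, theorem \ref{thm:main}. In characteristic $0$,
\[
\card(\spec(F))=O(m^5\log d+m^{24}),
\]
where $m$ is the multiplicity at infinity of the fibres of $F$. In example (3) one has $m=d-1$, whereas $m=1$ whenever the leading form is squarefree. We also obtain two bounds in which $d$ does not appear at all, notably for the degree of a spectral value over the field of coefficients.

\S\ref{sec:small} deals with factors of small degree, for which we prove a gap principle: few fibres have a factor whose degree lies in a given interval $[a,2a]$. We borrow three tools. These are the use of the logarithmic Bogomolov-Miyaoka-Yau inequality to control singularities, as in \cite{Or} \cite{BZ}, the vector bundle method of Lazarsfeld and Reider \cite{La}, and the lemma of Kuo and Lu on roots of a derivative \cite{KL}.

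\S\ref{sec:BN} gives a Bertini-Noether bound that is independent of the degree in all but two of the variables. For polynomials taking many values that are powers, statements of this type arise in B\"uchi's problem over function fields \cite{Pa}.

\S\ref{sec:large} uses that bound and an auxiliary polynomial to handle the fibres all of whose factors have large degree.

\section{Spectrum and multiplicity at infinity}\label{sec:main}

\noindent{\bf Notation:} Write $F=F_d+\cdots+F_0$ with $F_i$ homogeneous of degree $i$. The \emph{multiplicity at infinity} $m(F)$ is the largest integer $m$ for which some non-constant form $G$ satisfies
\[
G^{m-i}\ \hbox{divides}\ F_{d-i}\qquad (0\le i<m).
\]
Equivalently, it is the largest multiplicity of the projective hypersurface $F=\lambda^\ast$ along a component of its intersection with the hyperplane at infinity. It does not depend on $\lambda^\ast$, and is at most the largest multiplicity of a factor of $F_d$.

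\subsection{Statement}

\begin{theorem}\label{thm:main}
There is an absolute constant $c\ge1$ with the following property. Assume that $k$ has characteristic $0$, that $F$ is indecomposable of degree $d\ge2$, and set $m=m(F)$.
\smallskip

\noindent
{\rm (a)} If $1\le a\le d/(100m^2)$, there are at most $c\,m^5$ values $\lambda^\ast$ such that $F-\lambda^\ast$ has an irreducible factor with degree in $[a,2a]$.
\smallskip

\noindent
{\rm (b)} There are at most $c\,m^{24}$ spectral values $\lambda^\ast$ such that all irreducible factors of $F-\lambda^\ast$ have degree $>d/(100m^2)$.
\smallskip

\noindent
Consequently
\[
\card(\spec(F))\le c\,(m^5\log_2 d+m^{24}).
\]
\end{theorem}

The last assertion follows by letting $a$ run over powers of $2$. The constant $c$ is effective, and the exponents of $m$ have not been optimized.

\subsection{Applications}
Here the characteristic is $0$.

\subsubsection{Situation 1}
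We have $m(F)=1$ exactly when no multiple factor of $F_d$ divides $F_{d-1}$. For $n=2$ this says that the general fibre has a smooth projective closure. Thus:
\smallskip

\noindent
{\it if $F$ is indecomposable and no multiple factor of $F_d$ divides $F_{d-1}$, in particular if $F_d$ is squarefree, then $\card(\spec(F))\le 2c\log_2 d$.}

\subsubsection{Situation 2}
Let $F\in K[\xbar]$ be indecomposable over $\overline K$. Conjugate spectral values give factorizations with the same degrees. Applying (a) or (b), according to the least of these degrees, we obtain:
\smallskip

\noindent
{\it every spectral value of $F$ has degree at most $c\,m(F)^{24}$ over $K$.}
\smallskip

\noindent
In example (3) this degree can be $d-1$.

\subsubsection{Situation 3}
{\it If $F\in K[\xbar]$ and $F_d$ is irreducible over $K$, then $F$ has at most $9c$ spectral values in $\overline K$.}
\smallskip

Indeed $F_d$ is squarefree, so a spectral value satisfies $[K(\lambda^\ast):K]\le c$. Taking norms of leading forms shows that each non-constant factor of $F-\lambda^\ast$ over $K(\lambda^\ast)$ has degree $\ge d/c$. Start from an absolutely irreducible factor of degree $\le d/2$ and multiply by its conjugates over $K(\lambda^\ast)$, one at a time, until the degree is at least $d/(3c)$. This gives $F-\lambda^\ast=AB$ with $d/(3c)\le\deg A\le 2d/3$. On a general plane, $A$ and $B$ do not meet at infinity, so the ideal $(A,B)\supset(F_x,F_y)$ has colength $\ge d^2/(9c)$. These ideals are comaximal for distinct $\lambda^\ast$, and $(F_x,F_y)$ has colength $(d-1)^2$.

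\begin{remark}
Example (3) shows that any bound must be at least $m$. We do not know whether the factor $\log d$ is needed. The theorem does not extend to the sum in (2), which is $d-1$ for a product of $d$ general polynomials of degree $1$.
\end{remark}

\begin{remark}
The theorem fails in characteristic $p>0$. For $q$ a power of $p$, the polynomial
\[
F=xy^{q^2-1}-x^{q^2}-y^{q^2-q}
\]
has a squarefree leading form. If $t^{q+1}=1$, then modulo $xy^{q-1}-1-tx^q$,
\[
F\equiv t(xy^{q-1})^q-x^{q^2}\equiv t(1+tx^q)^q-x^{q^2}=t.
\]
So $F$ has at least $\sqrt d+1$ spectral values.
\end{remark}

\subsection{Reduction to two variables}
By the Lefschetz principle we may take $k=\Cc$. Restrict $F$ to a general affine plane. By Bertini's theorem, the irreducible factors of the reducible fibres, as well as one chosen irreducible fibre, remain irreducible of the same degrees. The number $m$ is unchanged too: it is invariant under translations, and distinct irreducible forms restrict to squarefree, pairwise coprime forms on a general plane through the origin. From now on $F\in\Cc[x,y]$ is indecomposable.

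\subsection{The fibres near infinity}

\subsubsection{Branches}
Let $f(x,y,z)$ be the homogenization of $F$, let $L$ be the line $z=0$ and $X_{\lambda^\ast}$ the curve $f=\lambda^\ast z^d$. Other polynomials are denoted by the same letter as the projective curves they define. At a point $p\in L$, each $X_{\lambda^\ast}$ has at most $m$ branches, each of multiplicity at most $m$. For such a branch $\gamma$,
\begin{equation}\label{eq:branch}
(\gamma\cdot X_{\lambda'})=d\,(\gamma\cdot L)\qquad(\lambda'\ne\lambda^\ast).
\end{equation}
For $w$ equal or infinitely near to $p$, let $\mu_w(C)$ be the multiplicity at $w$ of the strict transform of $C$. We shall use Noether's formulas
\[
(C\cdot C')_p=\sum_w\mu_w(C)\mu_w(C'),\qquad \delta_p(C)=\sum_w\binom{\mu_w(C)}{2}.
\]

\subsubsection{Discs}
Let $\Omega$ be the field of Puiseux series in $1/x$, and $\deg_x\alpha$ the largest exponent of $x$ in $\alpha\in\Omega$. By \emph{roots} of a polynomial we mean its roots $y\in\Omega$, counted with multiplicity. Call $G\in\Cc[x,y]$ \emph{regular} if $\deg_yG=\deg G$. Then its factors are regular and its roots satisfy $\deg_x\alpha\le1$. A linear change of variables makes finitely many given non-zero polynomials regular. We always assume $F$ is regular.

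A \emph{disc} of \emph{depth} $s\ge0$ is a set
\[
D=\{y\in\Omega:\deg_x(y-\alpha)\le 1-s\},\qquad \deg_x\alpha\le1 .
\]
For $\psi\in\Omega(y)^\times$ let $N_\psi(D)$ be the number of zeros of $\psi$ in $D$ minus the number of poles. For rational $s$, write
\[
\psi(\alpha+Yx^{1-s})=\overline\psi(Y)\,x^{\deg_D\psi}+\hbox{lower powers of }x.
\]
This defines $\deg_D\psi$ and the \emph{reduction} $\overline\psi\in\Cc(Y)^\times$ on $D$. Factoring $\psi$ shows that $\overline\psi$ grows like $Y^{N_\psi(D)}$ at infinity. It also shows that, for fixed $\alpha$, the number $\deg_D\psi$ is a continuous piecewise linear function of $s$, with slope $-N_\psi(D)$ and rational break points. Differentiating with respect to $Y$ gives the Kuo-Lu lemma for $\psi'=\partial\psi/\partial y$:
\begin{equation}\label{eq:rolle}
N_\psi(D)\ne0\ \Longrightarrow\ N_{\psi'}(D)=N_\psi(D)-1.
\end{equation}

For a function $\varphi$ of discs put
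\[
\int\varphi=\int_0^\infty\sum_{D\ {\rm of\ depth}\ s}\varphi(D)\,ds;
\]
a subscript restricts the discs in the sum. If $G$ is regular and $\deg_x\alpha\le1$, then
\begin{equation}\label{eq:value}
\deg_xG(x,\alpha)=\deg G-\int_{D\ni\alpha}N_G.
\end{equation}
If moreover $G'$ is prime to $G$, the resultant gives
\begin{equation}\label{eq:res}
\dim\Cc[x,y]/(G,G')=\sum_{G(x,\alpha)=0}\deg_xG'(x,\alpha).
\end{equation}

\subsubsection{Level discs}
On the discs about a root of $F-\lambda^\ast$, the number $\deg_D(F-\lambda^\ast)$ decreases strictly from $d$ to $-\infty$. The disc $\Delta$ where it equals $0$ will be called a \emph{level disc}. The reduction $\overline F$ on $\Delta$ is a non-constant polynomial, and that of $F-\lambda'$ is $\overline F-\lambda'$ for every $\lambda'\in\Cc$. Hence the level discs are the same for all $\lambda^\ast$. They are finite in number and pairwise disjoint, and each contains a root of $F$. A disc of greater depth inside a level disc contains roots of at most one $F-\lambda^\ast$.

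Let $\TT$ be the set of discs that contain a level disc. On $\TT$ we have $N_{F-\lambda^\ast}=N_F$. For each level disc $\Delta$,
\begin{equation}\label{eq:level}
\int_{D\supset\Delta}N_F=d.
\end{equation}

\begin{lemma}\label{lem:depth}
If a disc $D$ of depth $1$ contains a root of $F$, then $N_F(D)\le m$ and $\deg_DF\ge d-2m$.
\end{lemma}

\begin{proof}
Let $\alpha\in D$ be a root. Subtracting a multiple of $x$ from $y$, assume $\deg_x\alpha<1$. With $\beta$ running over the roots of $F$,
\[
\sum_\beta\min(1,1-\deg_x\beta)\le m,\qquad
\sum_\beta\min(1,1-\deg_x(\beta-\alpha))=d-\deg_DF,
\]
the first sum being the multiplicity of $X_0$ at $(1:0:0)$. If $\deg_x\alpha\le0$, the two sums coincide and are at least $N_F(D)$.

Otherwise $\deg_x\alpha=1-u/v$ with $0<u<v$ coprime. Let $N$ be the number of roots with the same first term as $\alpha$. These roots and their conjugates over $\Cc((1/x))$ contribute at least $vN\cdot u/v$ to the first sum. So $N_F(D)\le N\le m$. A root with a different first term satisfies $\deg_x(\beta-\alpha)\ge\deg_x\beta$. The second sum is therefore at most $m+N$.
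\end{proof}

\section{Factors of small degree}\label{sec:small}

We prove theorem \ref{thm:main} (a). Let $\lambda_1,\ldots,\lambda_r$ be distinct, and let $A_j$ be an irreducible factor of $F-\lambda_j$ of degree $a_j\in[a,2a]$, where $d\ge100m^2a$. We may assume $r>96m^2$. Put $C=A_1\cdots A_r$ and $\ell=\deg C$.

The idea is that $F$ agrees on $C$ with a rational function of much smaller degree. This limits the number of branches of $C$ that can be very close to one another. On the other hand the $A_j$ meet only at infinity, so B\'ezout's theorem requires many such branches.

\subsection{1st stage: the singularities of $C$ at infinity}
For $p\in L$, let $\Sigma_p=\sum_w(\mu_w(C)-1)$, summed over the points $w$ of $C$ equal or infinitely near to $p$. Put $\Sigma=\sum_{p\in L}\Sigma_p$.

\begin{lemma}\label{lem:bmy}
$\Sigma\le6\sum_ja_j^2$.
\end{lemma}

\begin{proof}
Miyaoka's inequality \cite{Mi} says that $(K_S+\widetilde B)^2\le3\chi(S\setminus\widetilde B)$ when $S$ is a smooth projective surface, $\widetilde B$ is a reduced simple normal crossing divisor, and a positive multiple of $K_S+\widetilde B$ is effective. Here $\chi$ is the topological Euler characteristic.

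Let $B$ be the union of $C$, $L$ and two general lines. Let $\widetilde B$ be its reduced total transform on the minimal log resolution $S$. The complement is open in a torus, so $K_S+\widetilde B$ is effective. The affine curves $A_j$ are disjoint, and projection to a line shows that they have Euler characteristic at least $a_j-a_j(a_j-1)$. Each meets the two general lines in $2a_j$ points. Hence $\chi(S\setminus\widetilde B)\le\sum a_j^2$.

On $\Pp^2$ we have $K\cdot(K+B)=-3\ell$. Blowing up a point of multiplicity $\mu\ge2$ of the reduced total transform increases this number by $\mu-2$. A point $w$ over $L$ with $\mu_w(C)\ge2$ also lies on $L$ or on an exceptional curve. So it has $\mu\ge\mu_w(C)+1$ and is blown up. Thus $K_S\cdot(K_S+\widetilde B)\ge\Sigma-3\ell$. Finally $\widetilde B$ is connected and contains a cycle, so $\widetilde B\cdot(K_S+\widetilde B)\ge0$. We get $\Sigma\le3\sum a_j^2+3\ell$.
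\end{proof}

\subsection{2nd stage: the function $F$ on $C$}
Let $\OO_C$ be the complete local ring of $C$ at $p\in L$. As $F$ is constant on each branch, it lies in the normalization of $\OO_C$. Put $c_p=\dim(\OO_C+F\OO_C)/\OO_C$.

\begin{lemma}\label{lem:cp}
$c_p\le2m^2\Sigma_p$.
\end{lemma}

\begin{proof}
Fix a general fibre $X$. By \eqref{eq:branch}, we can assign to each branch $\gamma$ of $C$ at $p$ a branch $\xi$ of $X$ with $(\gamma\cdot\xi)\ge d(\gamma\cdot L)/m$. For each $\xi$ that occurs, select among the branches assigned to it one that shares the most infinitely near points with $\xi$. Let $C''$ be the union of the selected branches, and $C'$ the union of the others.

A point common to $\xi$ and to a branch assigned to $\xi$ also lies on the selected branch. Noether's formula therefore gives
\[
d\,(C'\cdot L)_p\le m\sum_\xi\sum_{w\in C}\mu_w(\xi)(\mu_w(C)-1)\le m^2\Sigma_p.
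\]
Since $C''$ has multiplicity at most $m^2$, we also have
\[
\delta_p(C)-\delta_p(C')\le\sum_{w\in C}\mu_w(C'')(\mu_w(C)-1)\le m^2\Sigma_p.
\]
Now $\OO_C+F\OO_C$ lies in the direct sum of $z^{-d}\OO_{C'}$ and the normalization of $\OO_{C''}$. The colength of $\OO_C$ in this sum is $d(C'\cdot L)_p+\delta_p(C)-\delta_p(C')$.
\end{proof}

\subsection{3rd stage: interpolation in small degree}
Put $e=48m^2a$.

\begin{lemma}\label{lem:interp}
There are $P,Q\in\Cc[x,y]$ of degree at most $e$, with $Q\ne0$, such that $C$ divides $QF-P$.
\end{lemma}

\begin{proof}
On $\Pp^2$, the kernel $\EE$ of
\[
(f,z^d,C):\OO\oplus\OO\oplus\OO(d-\ell)\longrightarrow\OO(d)
\]
is a vector bundle of rank $2$. The image is the twisted ideal of the finite scheme $Z=\{f=z^d=C=0\}$. So $c_1(\EE)=-\ell$ and
\[
c_2(\EE)=d\ell-{\rm length}(Z)=\sum_{p\in L}\dim\frac{z^d\OO_C+f\OO_C}{z^d\OO_C}=\sum_{p\in L}c_p.
\]
Lemmas \ref{lem:bmy} and \ref{lem:cp} give $c_2(\EE)\le24m^2a\ell<\ell^2/4$.

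By Schwarzenberger's inequality, a rank $2$ bundle on $\Pp^2$ with $c_1^2>4c_2$ is not semistable (see \cite{OSS}). Hence the least $e_0$ with $H^0(\EE(e_0))\ne0$ is less than $\ell/2$. By minimality, a non-zero section has finitely many zeros. Thus
\[
0\le c_2(\EE(e_0))=c_2(\EE)-e_0(\ell-e_0).
\]
The section is a relation $Qf-Pz^d+WC=0$ with $P,Q$ forms of degree $e_0$. If $Q=0$, then $C$ divides $P$ and the section is zero. So $Q\neq0$, and $0\le e_0\le2c_2(\EE)/\ell\le e$.
\end{proof}

Divide $P$ and $Q$ by their g.c.d., and discard the $A_j$ that divide it. There are at most $48m^2$ of them. From now on $C$ is the product of the $r'$ remaining $A_j$. Lemma \ref{lem:bmy} applies to this new $C$, and $A_j$ divides $P-\lambda_jQ$.

\subsection{4th stage: level discs with many roots of $C$}
Choose coordinates making $F,P,Q$ regular. Take a general $\lambda_0\in\Cc$, so that $R=P-\lambda_0Q$ is regular and squarefree, and put
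\[
\psi=\frac{(F-\lambda_0)Q}{R},\qquad\hbox{so that}\qquad\psi-1=\frac{QF-P}{R}\ne0.
\]
Every level disc $\Delta$ satisfies
\begin{equation}\label{eq:generic}
\deg_\Delta\psi\le0,\qquad N_R(\Delta)\ge\min(N_C(\Delta),N_Q(\Delta)).
\end{equation}
Indeed $\deg_\Delta R\ge\deg_\Delta Q$ because $\lambda_0$ is general. If $\deg_\Delta P\le\deg_\Delta Q$, then for the same reason $\deg\overline R\ge\deg\overline Q$. Otherwise all the $P-\lambda_jQ$ have reduction $\overline R$. The $\overline{A_j}$ then divide $\overline R$, and they are pairwise coprime since $\overline{A_j}$ divides $\overline F-\lambda_j$. So $\deg\overline R\ge\deg\overline C$.

Call a level disc $\Delta$ \emph{heavy} if $N_C(\Delta)\ge8m$.

\begin{lemma}\label{lem:heavy}
$\displaystyle d\sum_{\Delta\ {\rm heavy}}N_C(\Delta)\le64\,m\,e^2$.
\end{lemma}

\begin{proof}
Let $\kappa(D)$ be the number of \emph{distinct} roots of $QR$ in $D$. Fix a heavy $\Delta$ and put $M=N_C(\Delta)$. By lemma \ref{lem:depth}, $\Delta$ has depth $>1$. We claim that every disc $D\supset\Delta$ of depth $\ge1$ satisfies
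\begin{equation}\label{eq:claim}
M\,N_\psi(D)\le8\,N_{QR}(D)\,(\kappa(D)-1).
\end{equation}

We may assume $N_\psi(D)>0$. We first show that $\kappa(D)\ge M/2-m$. This is clear if $N_R(\Delta)\ge M$, as $R$ is squarefree. Otherwise \eqref{eq:generic} gives $N_Q(\Delta)\le N_R(\Delta)\le\kappa(D)$. Moreover $N_{\psi-1}(\Delta)\ge M-N_R(\Delta)>0$. By \eqref{eq:rolle} and lemma \ref{lem:depth},
\begin{align*}
N_{\psi'/\psi}(\Delta)&=N_{\psi-1}(\Delta)-1-N_\psi(\Delta)\\
&\ge M-1-m-N_Q(\Delta)\ \ge\ M-1-m-\kappa(D).
\end{align*}
So $\psi'/\psi$ has at least that many zeros in $D$. But its poles in $D$ are simple, there are at most $\kappa(D)+m$ of them, and $N_{\psi'/\psi}(D)=-1$ by \eqref{eq:rolle}. It therefore has at most $\kappa(D)+m-1$ zeros in $D$. This gives $\kappa(D)\ge M/2-m$.

As $M\ge8m$, it follows that $\kappa(D)-1\ge M/4$ and $N_{QR}(D)\ge m$. Since $N_\psi(D)\le m+N_Q(D)\le2N_{QR}(D)$, we obtain \eqref{eq:claim}.

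Let $D_1\supset\Delta$ have depth $1$. Then $\deg_{D_1}Q\ge0$ and $\deg_{D_1}R\le e$. By lemma \ref{lem:depth} and \eqref{eq:generic},
\[
\int_{D_1\supset D\supset\Delta}N_\psi=\deg_{D_1}\psi-\deg_\Delta\psi\ge d-2m-e\ge d/2.
\]
A disc of depth $\ge1$ contains at most $m$ level discs. Integrating \eqref{eq:claim} and summing over $\Delta$ yields
\[
\frac d2\sum_{\Delta\ {\rm heavy}}N_C(\Delta)\le8m\int N_{QR}\,(\kappa-1).
\]

Let $T$ be the product of the distinct irreducible factors of $QR$. At a root $\alpha$ of $T$,
\[
\deg_xT_y(x,\alpha)=\deg T-1-\int_{D\ni\alpha}(\kappa-1).
\]
The sum of these numbers over the roots of $QR$ is non-negative by \eqref{eq:res}. Hence $\int N_{QR}(\kappa-1)\le\deg(QR)\deg T\le4e^2$.
\end{proof}

\subsection{5th stage: conclusion}
A branch $\gamma$ of $C$ at infinity corresponds to a conjugacy class of $(\gamma\cdot L)$ roots over $\Cc((1/x))$. Conjugation permutes the level discs and preserves $N_C$. Call $\gamma$ heavy if its roots lie in heavy discs, and light otherwise. By B\'ezout's theorem,
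\[
r'(r'-1)a^2\le\sum_j\ \sum_{\gamma\subset A_j}\ \sum_{i\ne j}(\gamma\cdot A_i),
\]
where $\gamma$ runs over branches at infinity. By \eqref{eq:branch} and lemma \ref{lem:heavy}, the heavy branches contribute at most $64r'me^2$.

The level discs over a point $p\in L$ form at most $m$ conjugacy classes, since $X_0$ has at most $m$ branches at $p$. So there are at most $8m^2$ light branches at $p$, of total multiplicity at most $8m^3$. The light branches therefore contribute at most
\[
\sum_{\gamma\ {\rm light}}\ \sum_{w\in\gamma}\mu_w(\gamma)(\mu_w(C)-1)\le8m^3\Sigma\le192\,m^3r'a^2.
\]
Hence $r'-1\le64\cdot48^2m^5+192m^3$, and $r\le r'+48m^2\le150000\,m^5$. \qed

\section{A uniform Bertini-Noether bound}\label{sec:BN}

\subsection{Statement}
The degree in $\xbar$ plays no part in the following bound.

\begin{proposition}\label{prop:BN}
Let $\Phi\in\Cc[\lambda,\xbar,t]$ have degree $q\ge1$ in $t$ and degree at most $b$ in $\lambda$, where $b\ge1$. Assume $\Phi$ is irreducible in $\overline{\Cc(\lambda)}(\xbar)[t]$. Then $\Phi(\lambda^\ast,\xbar,t)$ is irreducible of degree $q$ in $\Cc(\xbar)[t]$ for all but at most $9q^4b$ values $\lambda^\ast\in\Cc$.
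\end{proposition}

\subsection{Proof}

\subsubsection{1st stage: reduction to one step in a tower}
Restrict $\xbar$ to a general complex line. The hypothesis is preserved by Bertini's theorem, and exceptional values remain exceptional. So we may assume there is a single variable $x$.

Put $\beta=2qb$. The resultant ${\rm Res}_t(\Phi,\Phi_t)$ has degree less than $\beta$ in $\lambda$. Discard the fewer than $\beta$ values $\lambda^\ast$ at which it vanishes identically. Consider a field $W$ between $\Cc(\lambda,x)$ and $\Cc(\lambda,x)[t]/(\Phi)$, and the normalization $\pi:S\to\Pp^1\times\Pp^1$ in $W$. Its branch curve $B$ meets a general line $x={\rm const}$ in at most $\beta$ points. Over each remaining line $L_{\lambda^\ast}=\{\lambda=\lambda^\ast\}$, the map $\pi$ is flat and generically \'etale, so the fibre $S_{\lambda^\ast}$ is reduced.

\begin{lemma}\label{lem:step}
If $W$ has degree $u>1$ over $\Cc(\lambda,x)$, there is a proper subfield $W'\supset\Cc(\lambda,x)$, with surface $S'$, such that at most $3u^3\beta$ remaining values have $S'_{\lambda^\ast}$ irreducible and $S_{\lambda^\ast}$ reducible.
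\end{lemma}

The proposition follows by iteration. The degree is at least halved at each step, so the number of exceptions is at most $\beta+3\cdot\frac87q^3\beta\le9q^4b$.

To prove the lemma, write $\OO(i,j)$ for the line bundle of degree $i$ on the lines $\lambda={\rm const}$ and $j$ on the lines $x={\rm const}$. Let $\EE=\pi_\ast\OO_S$, a vector bundle of rank $u$, and write $\det\EE=\OO(-\eta,-\eta')$. The discriminant divisor has type $(2\eta,2\eta')$ and lies between $B$ and $uB$. Thus $\eta'\le u\beta/2$. Also $\eta\ge1$, since the geometric generic fibre is a connected, hence ramified, cover of the $x$-line.

\subsubsection{2nd stage: singularities of the fibres}
Let $\delta(\lambda^\ast)$ be the colength of the structure sheaf of $S_{\lambda^\ast}$ in its normalization. Summing over the remaining values, we claim
\begin{equation}\label{eq:delta}
\sum_{\lambda^\ast}\delta(\lambda^\ast)\le4u\eta\beta.
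\end{equation}
For $w\in B\cap L_{\lambda^\ast}$ put $i_w=(B\cdot L_{\lambda^\ast})_w$. The colength over $w$ is at most half the order of the discriminant, hence at most $ui_w/2$. It is $0$ if $i_w=1$, because the cover is then locally a union of cyclic covers branched along a smooth curve transversal to the line. So it is at most $u(i_w-1)$.

Remove from $B$ its components $\lambda={\rm const}$, obtaining $B'$. Differentiating its bihomogeneous equation along a general vector field on the $x$-line gives a curve of the same type, with no component in common with $B'$. The two curves meet at $w$ with multiplicity at least $i_w-1$. Hence $\sum_w(i_w-1)\le B'\cdot B'\le4\eta\beta$, which proves \eqref{eq:delta}.

\subsubsection{3rd stage: sections of small degree}
Let $\nu\ge0$ be the largest integer with $u^2\nu<2\eta$. Let $W'$ be generated over $\Cc(\lambda,x)$ by the sections of $\EE(\nu,0)$ on the generic line $\Pp^1_{\Cc(\lambda)}$. If $W'=W$, a general section is a primitive element. Its powers embed $\bigoplus_{i<u}\OO(-i\nu)$ in $\EE$ on that line, so $\eta\le\binom u2\nu$, which is false. Thus $W'\ne W$.

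The trace splits $\EE=\EE'\oplus\KK$, where $\EE'$ is attached to $S'$. By construction $\KK(\nu,0)$ has no non-zero section on the generic line.

Suppose that $S'_{\lambda_j}$ is irreducible and $S_{\lambda_j}$ is reducible for $j=1,\ldots,r$. The normalization of $S_{\lambda_j}$ carries an idempotent $\varepsilon\ne0,1$. It is not a rational function on $S'_{\lambda_j}$, so its component in $\KK$ is non-zero. The binary forms $G$ of degree $\nu$ for which $G\varepsilon$ is a section of $\EE(\nu,0)$ on $L_{\lambda_j}$ form a space of dimension at least $\nu+1-\delta(\lambda_j)$. Hence
\[
h^0(L_{\lambda_j},\KK(\nu,0))\ge\nu+1-\delta(\lambda_j).
\]
In the exact sequence
\[
0\to\KK(\nu,-1)\to\KK(\nu,r-1)\to\bigoplus_j\KK(\nu,0)|_{L_{\lambda_j}}\to0
\]
the middle term has no non-zero section. Therefore
\[
r(\nu+1)-\sum_j\delta(\lambda_j)\le h^1(\KK(\nu,-1))\le h^1(\EE(\nu,-1)).
\]

By Mumford's theorem \cite{Mu}, the inverse of an ample line bundle on a normal complex projective surface has vanishing $H^1$. So $h^1(\EE(-1,-1))=0$. On a general line $x={\rm const}$, the bundle $\EE(i,-1)$ has $h^0=0$ and so $h^1=\eta'$. Raising $i$ one unit at a time gives $h^1(\EE(\nu,-1))\le(\nu+1)\eta'$. With \eqref{eq:delta} and $\nu+1\ge2\eta/u^2$, we get $r\le2u^3\beta+u\beta/2\le3u^3\beta$. \qed

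\section{Factors of large degree}\label{sec:large}

We prove theorem \ref{thm:main} (b). Put
\[
d_0=\frac{d}{100m^2},\qquad q=20m,\qquad e=\Big\lfloor\frac{d_0}{2q}\Big\rfloor,\qquad r=9q^5+1.
\]
If $e=0$, then $d<4000m^3$ and Stein's inequality suffices. So assume $e\ge1$; then $d_0/(4q)\le e\le d_0/(2q)$.

Consider the spectral values in (b). A multiple factor of a fibre divides $F_y$, so at most $100m^2$ of these values give a fibre that is not squarefree. Discard them. For the others write $F-\lambda_j=A_jB_j$ with $A_j$ irreducible of degree $a_j$, and choose an irreducible factor $A_j'$ of $B_j$. The curves $A_j$ and $A_j'$ are distinct and have degree $>2qe$.

We show that most $A_j$ have few poles on a general fibre. A combination of them then satisfies an equation of bounded degree, to which proposition \ref{prop:BN} applies.

\subsection{1st stage: counting critical points}
Put
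\[
E_j=\int_\TT\Big(N_{A_j}-\frac{a_j}{d}N_F\Big)^2.
\]

\begin{lemma}\label{lem:energy}
$\sum_jE_j\le d^2$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:level} over roots gives $\int_\TT N_F^2=d^2$ and $\int_\TT N_{A_j}N_F=a_jd$. Hence
\[
E_j=a_j(d-a_j)-\int_\TT N_{A_j}N_{B_j}.
\]
By \eqref{eq:value} and \eqref{eq:res}, $E_j=I_j+J_j$, where
\[
I_j=\dim\Cc[x,y]/(A_j,B_j),\qquad J_j=\int_{D\notin\TT}N_{A_j}N_{B_j}.
\]

Let $\Pi$ be obtained from the regular polynomial $F_y$ by removing the irreducible factors on which $F$ is constant. Then $\Pi$ is prime to $F_x$. The removed factors are multiple components of fibres, so they have no zero on the fibres $F=\lambda_j$. As $(F_x,F_y)\subset(A_j,B_j)$,
\begin{equation}\label{eq:polar}
\sum_jI_j\le\dim\Cc[x,y]/(\Pi,F_x)=\sum_{\Pi(x,\zeta)=0}\deg_xF_x(x,\zeta).
\end{equation}
Each term on the right is at most $d-1$.

Let $Z_j$ consist of the roots $\zeta$ of $F_y$ with $\deg_x(F(x,\zeta)-\lambda_j)<0$. They are roots of $\Pi$ and lie in level discs, and the $Z_j$ are disjoint. Since $F_x(x,\zeta)$ is the derivative of the series $F(x,\zeta)$, formulas \eqref{eq:value} and \eqref{eq:level} give, for $\zeta\in Z_j$,
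\[
\deg_xF_x(x,\zeta)\le\deg_x(F(x,\zeta)-\lambda_j)=-\int_{D\ni\zeta,\ D\notin\TT}N_{F-\lambda_j}.
\]
If $D\notin\TT$ contains $N\ge1$ roots of $F-\lambda_j$, then $\deg_D(F-\lambda_j)<0$. By \eqref{eq:rolle}, $D$ contains $N-1$ roots of $F_y$, all of them in $Z_j$. The contribution of $Z_j$ to \eqref{eq:polar} is thus at most
\[
-\int_{D\notin\TT}N_{F-\lambda_j}(N_{F-\lambda_j}-1)\le-J_j.
\]
Therefore $\sum_j(I_j+J_j)\le(d-1)^2$.
\end{proof}

\subsection{2nd stage: poles on a general fibre}
Let $\xi$ be a root of $F-\lambda^\ast$ with $\lambda^\ast$ general. A disc $D\ni\xi$ outside $\TT$ contains no root of $A_j$. By \eqref{eq:value} and \eqref{eq:level},
\[
\deg_xA_j(x,\xi)=-\int_{D\ni\xi,\ D\in\TT}\Big(N_{A_j}-\frac{a_j}dN_F\Big).
\]
By the Cauchy-Schwarz inequality, the polar divisor of $A_j$ on the normalization of $X_{\lambda^\ast}$ has degree
\[
\sum_\xi\max(0,\deg_xA_j(x,\xi))\le\int_\TT N_F\,\Big|N_{A_j}-\frac{a_j}dN_F\Big|\le d\sqrt{E_j}.
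\]

Call $j$ \emph{good} if $d\sqrt{E_j}\le e^2/(qr)$. By lemma \ref{lem:energy}, the number of other indices is at most
\[
(d/e)^4q^2r^2\le(400m^2q)^4q^2r^2=O(m^{24}).
\]
It remains to show that there are fewer than $r$ good indices. Suppose that $1,\ldots,r$ are good.

\subsection{3rd stage: an auxiliary polynomial}
Call a polynomial \emph{small} if it has degree at most $e$ in $(x,y)$ and at most $q$ in $t$.

\begin{lemma}\label{lem:aux}
Let $h=\sum_{j=1}^r\tau_jA_j$ with $\tau_j\in\Cc$. There is a small irreducible $\Phi\in\Cc[\lambda,x,y,t]$, of degree at most $q$ in $\lambda$, such that $\Phi(F,x,y,h)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of a general fibre, $g$ its genus and $H$ the pull-back of $L$ to $Y$. The multiplicities $\mu_w\le m$ of the fibre at the base points of the pencil, infinitely near ones included, satisfy $\sum\mu_w^2=d^2$. It has no other singularity, by Bertini's theorem. Hence
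\[
2g-2=\sum\mu_w-3d\ge\frac{d^2}m-3d\ge\frac{d^2}{2m}.
\]
Castelnuovo's bound \cite[Ch.~III]{ACGH} implies that a non-degenerate irreducible curve of degree $\delta$ in $\Pp^\rho$, $\rho\ge2$, has geometric genus at most $\delta^2/(2(\rho-1))$. Apply it to the birational image of $Y$ under $|eH|$, which has degree $ed$. This gives $h^0(Y,eH)\le2+2me^2$. The polar divisor $(h)_\infty$ has degree at most $e^2/q$, so
\[
h^0(Y,eH+q(h)_\infty)\le2+2me^2+e^2\le5me^2.
\]

Let $V$ be spanned by the polynomials $x^{i_1}y^{i_2}h^{i_3}F^{i_4}$ with $i_1+i_2\le e$ and $i_3,i_4\le q$. They have degree less than $(2q+1)d$. So restriction to $2q+1$ general fibres is injective on $V$, and
\[
\dim V\le(2q+1)\cdot5me^2<(q+1)^2e^2/2.
\]
There are more than $(q+1)^2e^2/2$ choices of exponents, so there is a non-trivial linear relation. A suitable irreducible factor of this relation is the required $\Phi$.
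\end{proof}

\subsection{4th stage: conclusion}
We use the following observation, over any algebraically closed field containing $\Cc$.
\medskip

\noindent
(*) {\it Let $\Gamma$ be an irreducible plane curve of degree $>2qe$ and $h$ a polynomial. Up to scalars, at most one small irreducible $\Psi(x,y,t)$ satisfies $\Psi(x,y,h)=0$ on $\Gamma$, and it involves $t$.}
\medskip

\noindent
Indeed no non-zero polynomial in $(x,y)$ of degree at most $2qe$ vanishes on $\Gamma$. This excludes a $\Psi$ free of $t$, and it excludes a non-zero resultant in $t$ of two such $\Psi$.

We now choose $\tau=(\tau_1,\ldots,\tau_r)$. Say that $\tau$ is \emph{bad for $j$} if a single small irreducible $\Psi\in\Cc[x,y,t]$ satisfies $\Psi(x,y,h)=0$ on both $A_j$ and $A_j'$. Fix the $\tau_i$ with $i\ne j$. The restriction of $h$ to $A_j$ does not depend on $\tau_j$, so by (*) neither does $\Psi$. Over the function field of $A_j'$, the polynomial $\Psi$ is non-zero and has at most $q$ roots in $t$. Distinct $\tau_j$ give distinct restrictions of $h$ to $A_j'$, so at most $q$ values of $\tau_j$ are bad. Hence the grid $\{1,\ldots,rq+1\}^r$ contains a $\tau$ that is bad for no $j$. Fix it, and let $\Phi$ be given by lemma \ref{lem:aux}.

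As $\Phi$ is irreducible and not in $\Cc[\lambda]$, each $\Phi(\lambda_j,x,y,t)$ is non-zero. After the substitution $t=h$, one of its irreducible factors vanishes on $A_j$ and one on $A_j'$. Both involve $t$ by (*), and they are not proportional by the choice of $\tau$. So $\Phi(\lambda_j,x,y,t)$ is reducible in $\Cc(x,y)[t]$ for $j=1,\ldots,r$.

On the other hand, over $\overline{\Cc(\lambda)}$ the polynomial $\Phi$ is, up to a scalar, a product of distinct conjugate small irreducible factors $\Psi$. By fact (1) of \S\ref{sec:intro}, $F-\lambda$ is irreducible over that field. It divides $\Phi(\lambda,x,y,h)$, hence one $\Psi(x,y,h)$, hence all of them by conjugation. Applying (*) to the curve $F=\lambda$, we see that there is only one factor and that it involves $t$.

Thus $\Phi$ satisfies the hypothesis of proposition \ref{prop:BN}, which gives $r\le9q^5$. This contradiction completes the proof of theorem \ref{thm:main}. \qed

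\end{document}
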